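\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\un}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\let\phi=\varphi
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Elias's criterion for a Hecke-type category to have a basis of reduced expressions. The proof adds one strand at a time. It uses no Manin--Schechtman theory, no general diamond lemma, and no classification of overlaps between planar diagrams.
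\end{abstract}

\title{A short proof of the diamond lemma for Hecke-type algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec:intro}

Many algebras in representation theory are presented as deformations of the symmetric group. They are generated by crossings $s = s_1$, $t = s_2$, $u = s_3, \ldots, s_{n-1}$ and by a ring of ``dots.'' Distant crossings commute, and the other relations have the shape
\[ sf = \phi(f)s + \pa(f), \qquad ss = \alpha s + \beta, \qquad sts = \lambda\, tst + (\text{shorter words}), \]
where $f$ is a dot. Examples include the Iwahori--Hecke algebras of type $A$, the quiver Hecke algebras \cite{KL,Rou}, and Webster's tensor product algebras \cite{Web}. Such an algebra is always spanned over the dots by one reduced expression for each permutation. Whether this spanning set is a basis depends delicately on the coefficients.

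The traditional way to decide is to search for a faithful representation. Elias found a criterion which needs only the presentation. Read each relation as a rule for rewriting its left side. A word like $sss$ can be rewritten in two overlapping ways, and this \emph{ambiguity} is \emph{resolvable} if the two results can be rewritten further until they agree. Here is the criterion, which we state carefully as Theorem \ref{thm:main}.

\begin{thm}[{Elias \cite[Theorems 1.3 and 5.12]{Elias}}]
In a Hecke-type algebra, the reduced expressions, one for each permutation, form a basis over the dots if and only if the following ambiguities are resolvable:
\[ sss, \quad stss, \quad ssts, \quad ststs, \quad stsuts, \qquad ssf, \quad stsf, \quad sfg. \]
\end{thm}

Elias's proof has three main ingredients. The first is a partial order on expressions, together with an extension of Manin--Schechtman theory \cite{MS} to non-reduced expressions. The second is a version of Bergman's diamond lemma \cite{Bergman} for monoidal categories. The third is an analysis of the infinitely many ways in which two relations can overlap in the plane. The goal of this paper is to prove the theorem without any of them.

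Here is the idea. Suppose that we already understand the algebra $B$ generated by everything except the leftmost crossing $s$. Adjoin $s$, imposing only the relations which are linear in $s$. The resulting algebra $G$ has an evident basis over $B$, consisting of all products of the \emph{staircases} $s, st, stu, \ldots$. Just two relations remain to be imposed,
\[ q = ss - \cdots \qquad \text{and} \qquad r = sts - \cdots. \]
The space $J = BqG + BrG$ is, by a triangularity argument, a complement to the span of $1, s, st, stu, \ldots$. So we only need $J$ to be a two-sided ideal, which means that a staircase times $q$ or $r$ should lie in $J$. The tail of a long staircase commutes with $q$ and $r$, and this leaves five products:
\[ s \cdot q, \qquad st \cdot q, \qquad s \cdot r, \qquad st \cdot r, \qquad stu \cdot r. \]
These are Elias's first five ambiguities. The other three are used along the way, to move dots.

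We recall the definitions in \S\ref{sec:setup}. The easy direction is proved in \S\ref{sec:stairs}, and the argument just sketched is carried out in \S\ref{sec:adding}. No result from the literature is needed.

\begin{remark}
The other approaches to this criterion that we know of belong to rewriting theory for monoidal categories. For the symmetric group itself, the five ambiguities without dots appear in the work of Lafont \cite{Lafont} and Guiraud--Malbos \cite{GM}. Dupont \cite{Dupont} applied these methods to quiver Hecke algebras, and Gaussent--Liu--Malbos \cite{GLM} treat Iwahori--Hecke algebras. Barbier--Schelstraete \cite{BS} prove a criterion for the larger class of categories of affine Brauer type. They note that, once colors are allowed, it contains Elias's criterion, and that one of his ambiguities follows from the others. In another direction, Lai--Nakano--Xiang \cite{LNX} give a basis criterion when the braid relation is not deformed, and Minets \cite{Minets} extends it to a class of deformed braid relations.
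\end{remark}

\begin{remark}
Our ingredients are old. Staircase bases, and the fact that a word needs at most one copy of an extremal generator, are standard for Hecke algebras \cite{HKW,Jones}. They underlie Lafont's canonical forms and the Gr\"obner--Shirshov basis of Bokut--Shiao \cite{BokShi}, and Elias uses the same fact to reduce his infinite family of overlaps \cite[Lemma 5.1]{Elias}. The algebra $G$ is a kind of HNN extension, compare \cite{Dicks,LS}, and we find its basis by van der Waerden's trick \cite{vdW}. The triangularity argument is familiar from Gr\"obner bases. What we add is the observation that, when these are applied to a single generator at a time, they prove the whole theorem.
\end{remark}

\section{Hecke-type categories}
\label{sec:setup}

\subsection{The presentation}

All tensor products are over a commutative ring $\Bbbk$. Fix a set $I$ of \emph{colors}, a commutative $\Bbbk$-algebra $R_i$ for each $i \in I$, and a set of \emph{permitted} ordered pairs of colors. The \emph{dot ring} of a sequence $\un{i} = (i_1, \ldots, i_n)$ is $R_{\un{i}} = R_{i_1} \ot \cdots \ot R_{i_n}$.

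We write $s_p$ for a crossing of the strands in positions $p$ and $p+1$, and we abbreviate $s_1, s_2, s_3$ to $s, t, u$. Words are composed from right to left. A \emph{coloring} of a word in the $s_p$ is a choice of source $\un{i}$, which determines the target and the colors at every crossing. The coloring is \emph{permissible} if each crossing $ij \to ji$ comes from a permitted pair $(i,j)$. A reduced expression for $w \in S_n$ crosses exactly the inversions of $w$. So, for a given source, either all reduced expressions for $w$ are permissible or none are. In the first case we call $w$ \emph{permissible}.

The following is \cite[Definition 5.7]{Elias}, with its cases gathered into three families.

\begin{defn}
A \emph{Hecke-type category} is a strict $\Bbbk$-linear monoidal category whose objects are the sequences of colors, with a presentation of the following form. The generators are the algebras $R_i \to \End(i)$, and a crossing $ij \to ji$ for each permitted pair. For each permissible coloring of $s$, $ss$, and $sts$ there is a relation
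\begin{subequations} \label{eq:rels}
\begin{align}
sf &= \phi(f)\, s + \pa(f) \qquad \text{for all } f \text{ in the dot ring of the source}, \label{eq:dot} \\
ss &= \alpha\, s + \beta, \label{eq:quad} \\
sts &= \lambda\, tst + a_1\, st + a_2\, ts + a_3\, s + a_4\, t + a_5. \label{eq:braid}
\end{align}
\end{subequations}
The coefficients depend on the coloring and lie in the dot ring of the target. The maps $\phi$ and $\pa$ are $\Bbbk$-linear, with $\phi(1) = 1$ and $\pa(1) = 0$, and $\lambda \in \Bbbk^\times$. A term on the right is omitted unless its word is permissible and has the same target as the left side.
\end{defn}

\begin{remark}
The conditions $\phi(1) = 1$ and $\pa(1) = 0$ are tacit in \cite{Elias}. They say that \eqref{eq:dot} is vacuous when $f$ is the identity morphism, and they are forced if $1$ and $s$ are to be independent.
\end{remark}

\begin{notation}
From now on all words are permissibly colored, and we suppress the colors. A formula is asserted for every coloring which makes sense, and a list of words or relations includes all of their colorings.
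\end{notation}

Let $H_n = \bigoplus_{\un{i}, \un{j} \in I^n} \Hom(\un{i}, \un{j})$. This is a locally unital algebra, in which non-composable products are zero. We have $H_0 = \Bbbk$, and $H_1$ is $R := \bigoplus_i R_i$. By the interchange law, $H_n$ is generated by $R^{\ot n}$ and $s_1, \ldots, s_{n-1}$, subject to $s_p s_{p'} = s_{p'} s_p$ for $|p - p'| \ge 2$ and to a copy of \eqref{eq:rels} at each position $p$. In the copy of \eqref{eq:dot}, $f$ ranges over the dot ring of all $n$ strands, and $\phi$ and $\pa$ are replaced by the maps $\phi_p$ and $\pa_p$ which apply them to the tensor factors $p$ and $p+1$.

Given a map $A' \to A$ of such algebras, a set of morphisms $x$ is a \emph{basis of $A$ over $A'$} if every element of $A$ is uniquely a finite sum $\sum a_x x$, where $a_x \in A'$ is composable with $x$. Coefficients are always on the left.

\subsection{Statement of the theorem}

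Following \cite[\S 2.5]{Elias}, we treat each element $f$ of the dot ring of $n$ strands as a single letter $m_f$, called a \emph{box}. A \emph{monomial} is a composable word in crossings and boxes, taken up to commuting distant crossings. We work with formal linear combinations of monomials, with coefficients in the dot ring of the target. The \emph{rules} are
\begin{subequations} \label{eq:rules}
\begin{align}
m_f m_g &\mapsto m_{fg}, \qquad \text{and } m_f X \mapsto f \cdot X \text{ at the left end of a monomial}, \label{rule:merge} \\
s_p m_f &\mapsto m_{\phi_p(f)} s_p + m_{\pa_p(f)}, \label{rule:dot} \\
s_p s_p &\mapsto m_\alpha s_p + m_\beta, \label{rule:quad} \\
s_p s_{p+1} s_p &\mapsto \lambda\, s_{p+1} s_p s_{p+1} + m_{a_1} s_p s_{p+1} + \cdots + m_{a_5}. \label{rule:braid}
\end{align}
\end{subequations}
A \emph{step} applies one rule to a subword of one monomial in a linear combination. It does not change the image in $H_n$. A \emph{resolution} is a finite sequence of steps, and a monomial is \emph{irreducible} if no step applies to it.

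Each equation below displays one monomial with two different first steps, which are underlined:
\begin{equation} \label{eq:amb}
\begin{gathered}
s \cdot \un{ss} = \un{ss} \cdot s, \qquad st \cdot \un{ss} = \un{sts} \cdot s, \\
s \cdot \un{sts} = \un{ss} \cdot ts, \qquad st \cdot \un{sts} = \un{sts} \cdot ts, \qquad stu \cdot \un{sts} = \un{sts} \cdot uts,
\end{gathered}
\end{equation}
\begin{equation} \label{eq:ambf}
s \cdot \un{s m_f} = \un{ss} \cdot m_f, \qquad st \cdot \un{s m_f} = \un{sts} \cdot m_f, \qquad s \cdot \un{m_f m_g} = \un{s m_f} \cdot m_g.
\end{equation}
These are the \emph{ambiguities}. Each lives on two, three, or four strands, the fewest that its crossings allow. An ambiguity is \emph{resolvable} if the results of its two first steps can be resolved to the same linear combination.

\begin{thm} \label{thm:main}
Fix a Hecke-type category and an integer $n \ge 1$. The following are equivalent.
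\begin{enumerate}
\item Every ambiguity in \eqref{eq:amb} and \eqref{eq:ambf} with at most $n$ strands is resolvable, for all permissible colorings and all $f, g$.
\item For all $\un{i}, \un{j} \in I^n$, the left $R_{\un{j}}$-module $\Hom(\un{i}, \un{j})$ has a basis consisting of one reduced expression for each permissible $w \in S_n$ taking $\un{i}$ to $\un{j}$.
\item The same holds for every choice of these reduced expressions.
\end{enumerate}
\end{thm}

Letting $n$ vary gives \cite[Theorem 5.12]{Elias}.

\section{Staircases and the easy direction}
\label{sec:stairs}

\subsection{Normal words}

Define the \emph{staircases}
\[ x_k = s_1 s_2 \cdots s_k, \qquad y_k = s_2 \cdots s_k, \qquad z_k = s_3 \cdots s_k \qquad (k < n), \]
starting from the empty words $x_0$, $y_1$, and $z_2$. Since $s$ commutes with $z_k$, we have
\begin{equation} \label{eq:xks}
x_1 s = ss, \qquad x_k s = sts\, z_k \quad (k \ge 2).
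\end{equation}

On one strand, the empty word is \emph{normal}. On $n$ strands, a word is \emph{normal} if it has the form $N x_k$, where $0 \le k < n$ and $N$ is a normal word on the strands $2, \ldots, n$. The permutation $x_k$ carries strand $k+1$ to the far left and keeps the other strands in order. Hence each $w \in S_n$ is uniquely $w' x_k$ with $w'(1) = 1$, and $w$ has $k$ more inversions than $w'$. By induction, $w$ has exactly one normal expression $N_w$, and it is reduced.

\begin{lemma} \label{lem:span}
Every linear combination of monomials can be resolved to a linear combination of normal words.
\end{lemma}

\begin{proof}
Give a monomial the weight $(\nu_1, \ldots, \nu_{n-1}, \nu)$, where $\nu_p$ counts the letters $s_p$, and each box contributes to $\nu$ one more than the number of crossings on its left. Weights are well-ordered lexicographically, and each rule replaces a monomial by monomials of smaller weight. By repeatedly treating the reducible monomials of largest weight, we arrive at a combination of irreducible monomials.

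An irreducible monomial $X$ has no boxes, since a rule would apply to the leftmost one. We show that $X$ is normal by induction on $n$, which settles the case where $X$ has no $s$. Otherwise write $X = UsV$ with no $s$ in $V$. By induction $V = V' y_k$, where $V'$ is a word in $s_3, s_4, \ldots$. Thus $X = X' x_k$, with $X' = UV'$ and $k \ge 1$. If $X'$ contained an $s$, then for the same reason it would end in some $x_l$ with $l \ge 1$. Then $X$ would contain $x_l s$, which is reducible by \eqref{eq:xks}. So $X'$ has no $s$, and is normal by induction.
\end{proof}

\subsection{Necessity of the criterion}

\begin{lemma} \label{lem:easy}
Conditions (2) and (3) of Theorem \ref{thm:main} are each equivalent to the normal words being a basis of $H_n$ over $R^{\ot n}$. They imply condition (1).
\end{lemma}

\begin{proof}
Resolve a reduced expression for $w$ as in Lemma \ref{lem:span}. No rule increases the number of crossings, and only \eqref{rule:braid} can apply to a reduced expression. So at every stage we have an invertible scalar times a reduced expression for $w$, plus monomials with fewer crossings. At the end we have an invertible scalar times $N_w$, plus shorter normal words. Thus any choice of reduced expressions is related to the normal words by an invertible triangular matrix. This proves the first statement.

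Now take an ambiguity on $m \le n$ strands, and resolve both of its branches to normal words. To compare the results in $H_n$, add $n - m$ vertical strands on the right, all having the last color of the target. Normal words stay normal. The map $f \mapsto f \ot 1 \ot \cdots \ot 1$ on coefficients is injective, because multiplying together the last $n-m+1$ factors undoes it. The two results have the same image in $H_n$, so if the normal words are a basis then the results are equal.
\end{proof}

\section{Adding a strand}
\label{sec:adding}

It remains to show that (1) implies that the normal words are a basis. By induction on $n$ and the definition of a normal word, this follows from the next proposition.

\begin{prop} \label{prop:tower}
If the ambiguities with at most $n$ strands are resolvable, then $x_0, \ldots, x_{n-1}$ is a basis of $H_n$ over $R \ot H_{n-1}$.
\end{prop}

We prove the proposition by induction, the case $n = 1$ being trivial. Let $n \ge 2$, and set
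\[ B = R \ot H_{n-1}, \qquad C = R^{\ot 2} \ot H_{n-2}, \qquad D = R^{\ot 3} \ot H_{n-3}. \]
The inductive hypothesis says that
\begin{equation} \label{eq:IH}
y_1, \ldots, y_{n-1} \text{ is a basis of } B \text{ over } C, \qquad z_2, \ldots, z_{n-1} \text{ is a basis of } C \text{ over } D.
\end{equation}
Here and below, anything which needs more than $n$ strands should be ignored.

\subsection{Adjoining the first crossing}

Extend $\phi$ and $\pa$ to $C$ by letting them act on the factor $R^{\ot 2}$. As always, this is done only for permitted pairs of colors, and $\pa = 0$ when the two colors differ.

\begin{lemma} \label{lem:leibniz}
For $c, c' \in C$ we have $\phi(cc') = \phi(c)\phi(c')$ and $\pa(cc') = \phi(c)\pa(c') + \pa(c)c'$.
\end{lemma}

\begin{proof}
It is enough to treat $f, g \in R^{\ot 2}$. After either first step in the ambiguity $s m_f m_g$, no monomial has two boxes to the right of $s$, so the outcome of each branch is forced. The outcomes are $\phi(fg)s + \pa(fg)$ and $\phi(f)\phi(g)s + \phi(f)\pa(g) + \pa(f)g$, and they must agree.
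\end{proof}

Let $G$ be the algebra generated by $B$ and the permitted crossings $s$, subject only to
\begin{equation} \label{eq:G}
sc = \phi(c)s + \pa(c) \qquad (c \in C).
\end{equation}
This amounts to the dot relation for $s$ together with the commutation of $s$ with $s_3, s_4, \ldots$. Therefore $H_n$ is the quotient of $G$ by the two-sided ideal generated by
\[ q = ss - \alpha s - \beta \qquad \text{and} \qquad r = sts - \lambda\, tst - a_1 st - a_2 ts - a_3 s - a_4 t - a_5. \]
In $G$, the element $q$ commutes with the copy of $H_{n-2}$ on the last $n-2$ strands, and $r$ commutes with the copy of $H_{n-3}$ on the last $n-3$ strands.

Let $\Omega$ be the set of words $x_{k_1} \cdots x_{k_m}$ with $m \ge 0$ and all $k_i \ge 1$. Let $G_m \subset G$ be the left $B$-span of those with at most $m$ factors. In particular, $G_1 = \sum_{k \ge 0} B x_k$.

\begin{lemma} \label{lem:G}
The set $\Omega$ is a basis of $G$ over $B$. Any product of elements of $B$ and at most $m$ crossings $s$ lies in $G_m$.
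\end{lemma}

\begin{proof}
For $c \in C$ and $\omega \in \Omega$, relation \eqref{eq:G} gives
\begin{equation} \label{eq:act}
s \cdot (c\, y_k\, \omega) = \phi(c)\, x_k \omega + \pa(c)\, y_k\, \omega.
\end{equation}
By \eqref{eq:IH}, it follows that $sG_m \subset G_{m+1}$. This proves the second statement, and shows that $\Omega$ spans.

Let $F$ be the free left $B$-module with basis $\Omega$. By \eqref{eq:IH}, the elements $y_k \omega$ are a basis of $F$ over $C$, so we may use \eqref{eq:act} to define an action of $s$ on $F$. The colors cause no trouble, since $C$ does not change the colors of the first two strands. Lemma \ref{lem:leibniz} says exactly that this action satisfies \eqref{eq:G}, so $F$ is a $G$-module. Because $\phi(1) = 1$ and $\pa(1) = 0$, each $\omega \in \Omega$ sends the empty word to the basis element $\omega$ of $F$. Hence $\Omega$ is independent in $G$.
\end{proof}

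\subsection{What the ambiguities say}

Set
\[ J = BqG + BrG. \]
This is a right ideal of $G$, and it is stable under left multiplication by $B$.

\begin{lemma} \label{lem:amb}
The following hold in $G$.
\begin{enumerate}
\item[(a)] The elements $sq$, $stq$, $sr$, $str$, and $stur$ lie in $J$.
\item[(b)] The elements $qf$ and $rf$ lie in $Bq + Br$, where $f$ is in the dot ring of the first two strands or the first three strands, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Map monomials to $G$ by reading $m_f$ as $f$, and adding vertical strands of any colors on the right. No step increases the number of letters $s$ in a monomial. The only steps which can change the image in $G$ are those which rewrite a subword $W = ss$ or $W = sts$. Applied to $UWV$, such a step subtracts a left dot multiple of $U \rho V$, where $\rho$ is $q$ or $r$ accordingly. If $UWV$ has only two letters $s$, then both are in $W$, so $U \in B$. In that case the image changes by an element of $J$, and by an element of $Bq + Br$ if $V$ is empty.

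(a) Each ambiguity in \eqref{eq:amb} has the form $X \cdot W = W' \cdot Y$, and has three letters $s$. Its two first steps subtract $X\rho$ and $\rho' Y$, with $\rho, \rho' \in \{q, r\}$, and leave monomials with at most two letters $s$. All later steps preserve the image modulo $J$. Since the branches meet, $X\rho \equiv \rho' Y \equiv 0$ modulo $J$. The five elements $X\rho$ are those in the statement.

(b) Consider the ambiguity $W m_f$, with $W = ss$ or $sts$. One first step subtracts $\rho f$, and the other does not change the image. After either one, each monomial has at most one $s$, or has two and ends in $s$. Later steps preserve this property, so $V$ is empty whenever $ss$ or $sts$ is rewritten. Thus all later steps preserve the image modulo $Bq + Br$. Since the branches meet, $\rho f \in Bq + Br$.
\end{proof}

\begin{example}
For the group algebra of $S_3$, the algebra $B$ is spanned by $1$ and $t$, and $G$ is obtained by adjoining $s$ freely. We have $q = ss - 1$ and $r = sts - tst$. Part (a) consists of the identities
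\[ sq = qs, \qquad stq = rs + tr, \qquad sr = qts - rt, \qquad str = rts + tq - qt, \]
in which no term on the right has an $s$ in front of $q$ or $r$.
\end{example}

\subsection{The ideal of relations}

\begin{lemma} \label{lem:complement}
We have $G = G_1 \oplus J$.
\end{lemma}

\begin{proof}
Put $r_1 = q$ and $r_k = r z_k$ for $k \ge 2$, and let $L = \sum_{k \ge 1} B r_k$. We claim that $qC$ and $rC$ lie in $L$. For $f \in R^{\ot 2}$ and $h \in H_{n-2}$, Lemma \ref{lem:amb}(b) gives $q (f \ot h) = hqf \in Bq + Br$. So $qC \subset Bq + Br \subset L$. In the same way $rD \subset Bq + Br$. Using \eqref{eq:IH} and $q z_k = z_k q$, we get
\[ rC = \sum_k r D z_k \subset \sum_k (Bq + Br) z_k \subset L. \]
Now $G = \sum C y_l \omega$, by Lemma \ref{lem:G} and \eqref{eq:IH}. So the claim shows that $J$ is spanned over $B$ by the elements $r_k y_l \omega$, for $k, l \ge 1$ and $\omega \in \Omega$.

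By \eqref{eq:xks}, $r_k$ is $x_k s$ plus terms with at most one $s$. If $\omega$ has $m$ factors, it follows that
\[ r_k y_l \omega \in x_k x_l \omega + G_{m+1}. \]
Each word in $\Omega$ with two or more factors is the leading term $x_k x_l \omega$ of exactly one of these elements, since there is one relation for each permissible coloring of $ss$ and $sts$. By unitriangularity, the $r_k y_l \omega$ together with $x_0, \ldots, x_{n-1}$ form a basis of $G$ over $B$. The former span $J$ and the latter span $G_1$.
\end{proof}

\begin{lemma} \label{lem:ideal}
The right ideal $J$ is two-sided.
\end{lemma}

\begin{proof}
We need $sJ \subset J$. Since $sB \subset G_1 = \sum B x_k$, it is enough to show that $x_k q$ and $x_k r$ lie in $J$ for all $k$. This is clear for $k = 0$. Lemma \ref{lem:amb}(a) covers $x_k q$ for $k = 1, 2$, and $x_k r$ for $k = 1, 2, 3$. For larger $k$ we have
\[ x_k q = (stq)\, s_3 \cdots s_k \in J, \qquad x_k r = (stur)\, s_4 \cdots s_k \in J. \qedhere \]
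\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower} and Theorem \ref{thm:main}]
By Lemma \ref{lem:ideal}, $J$ is the two-sided ideal generated by $q$ and $r$, so $H_n = G/J$. By Lemma \ref{lem:complement}, this is isomorphic to $G_1$ as a left $B$-module. By Lemma \ref{lem:G}, $G_1$ has basis $x_0, \ldots, x_{n-1}$. This proves the proposition. Hence condition (1) of the theorem makes the normal words a basis, and Lemma \ref{lem:easy} supplies the remaining implications.
\end{proof}

\subsection{Further remarks}

\begin{remark}
Resolvability was used only to prove Lemmas \ref{lem:leibniz} and \ref{lem:amb}, whose statements do not depend on how one keeps track of boxes. In checking \eqref{eq:amb}, for instance, one may split boxes into sums, slide dots past distant crossings, and apply relations in either direction, provided that no monomial with three letters $s$ appears after the first step.
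\end{remark}

\begin{remark}
We never used that the rings $R_i$ are commutative, and we needed no flatness over $\Bbbk$. The invertibility of $\lambda$ was used only to pass from normal words to other reduced expressions.
\end{remark}

\begin{remark}
The argument does use type $A$ in an essential way. The two relations $q$ and $r$ correspond to the two double cosets of $S_{n-2}$ in $S_{n-1}$. We do not address the question, raised in \cite[\S 5.4]{Elias}, of a diamond lemma for other Coxeter groups.
\end{remark}

\end{document}
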